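\documentclass[5p]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{bm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{property}{Property}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Ang}{\mathcal{A}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}\par}

\begin{document}

\begin{frontmatter}

\title{Imaginarity of quantum channels: Consistent framework and Exact conversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine which quantum channels can be produced exactly from a unitary gate by real operations. Let $\theta$ be the Bures angle between a channel and its complex conjugate. For $n\geqslant2$, $n$ uses of a gate $U$ produce a channel $\phi$ if and only if $\theta(\phi)\leqslant n\theta(U)$. The criterion is the same for real circuits and for all real-preserving supermaps, including those of indefinite causal order. We also obtain the optimal fidelity at every success probability, and show that parallel circuits need at most one more use. The underlying measure violates the additivity axiom previously proposed for channels. We prove that every finite, faithful and monotone quantifier violates it, and we give a sharp alternative framework.
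\end{abstract}

\end{frontmatter}

\section{Introduction}

When only real operations are free, complex amplitudes become a resource. This is the viewpoint of imaginarity resource theory \cite{Hickey2018}. For states, the axioms of a measure can be checked through additivity on direct sums \cite{Xue2021}, as in coherence theory \cite{Yu2016}. Conversion from a pure state is also fully understood: the geometric measure fixes the optimal probability and fidelity for every target \cite{Wu2021,Kondra2023}. For channels, Chen and Lei \cite{Chen2024} proposed the analogous axioms, showed that strong monotonicity and convexity together are equivalent to additivity, and gave three quantifiers defined on the Choi state. Other quantifiers describe the ability of a channel to create or detect imaginarity \cite{WuWu2025,Awasthi2026}.

The closest results on conversion are recent. Wu et al.\ \cite{Wu2026} bounded exact conversion rates and studied one-shot distillation and dilution. Luo et al.\ \cite{Luo2026} solved these two one-shot tasks exactly for all real superchannels, with respect to a family of reference channels $\mathcal{F}_t$, $0\leqslant t\leqslant1$. Each $\mathcal{F}_t$ is equivalent to a qubit state. Their criterion implies that a non-real gate can be made from $\mathcal{F}_t$ only when $t=1$, however close to real the gate is. These results therefore do not give the number of uses of a weak gate that a given target requires. To our knowledge, no channel counterpart of the pure-state conversion theorem has been found.

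We prove such a counterpart, for every source gate and every target channel (Theorems \ref{Th6} and \ref{Th7}). The paper is arranged in this way. Section 2 shows that the axioms of \cite{Chen2024} have no finite solution when all real superchannels are free. Section 3 gives a consistent framework and its alternative form. Section 4 constructs a measure in this framework from the fidelity. Section 5 shows that this one measure decides conversion from two or more uses of a gate, and describes what changes for parallel uses and for a single use.

\section{Framework under all real superchannels}

All Hilbert spaces are finite dimensional and have fixed bases. For a matrix $X$, we write $X^*$, $X^T$ and $X^\dagger$ for its conjugate, transpose and adjoint. Let $\mathcal{C}_{AB}$ be the set of channels from $H_A$ to $H_B$. The Choi matrix of $\phi\in\mathcal{C}_{AB}$ is $J_\phi=\sum_{j,k}|j\rangle\langle k|\otimes\phi(|j\rangle\langle k|)$, and its Choi state is $\chi_\phi=J_\phi/|A|$. The conjugate channel $\phi^*$ has Choi matrix $J_\phi^*$. A channel is \emph{real} if $\phi=\phi^*$, or equivalently if it has real Kraus operators \cite{Hickey2018}. A \emph{gate} is a unitary channel, and we identify it with its matrix. The channel that traces out its input and returns a one-dimensional system is denoted by $e$.

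We use two classes of free transformations. A \emph{real circuit} with $n$ uses of a channel interleaves $n$ calls of that channel with real channels, and may use ancillas. It has no access to inverse, conjugate or controlled calls. An $n$-slot \emph{supermap} is a map of the form
\begin{equation}\label{eq:super}
J_{\Theta(\phi_1,\dots,\phi_n)}=\sum_mM_m(J_{\phi_1}\otimes\cdots\otimes J_{\phi_n})M_m^\dagger
\end{equation}
that returns a channel whenever all $\phi_j$ are channels. This covers circuits and processes of indefinite causal order \cite{Chiribella2013}. We call $\Theta$ \emph{real} if its output is real whenever all $\phi_j$ are real. The $M_m$ need not be real. For $n=1$ these are the real superchannels of \cite{Chen2024}. Every real circuit is a real supermap.

For $\phi_j\in\mathcal{C}_{AB_j}$ and probabilities $p_1,p_2$, the channel $p_1\phi_1\oplus p_2\phi_2$ has output space $H_{B_1}\oplus H_{B_2}$. The conditions considered in \cite{Chen2024}, for a function $C$ on channels of all dimensions, are the following.
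\par\noindent
$\bm{(C_1)}$. Faithfulness: $C\geqslant0$, with equality exactly on real channels.
\par\noindent
$\bm{(C_2)}$. Monotonicity: no real superchannel increases $C$.
\par\noindent
$\bm{(C_3)}$. Strong monotonicity: $C(\phi)\geqslant\sum_mp_mC(\phi_m)$ whenever the Kraus operators of a real superchannel give $M_m\chi_\phi M_m^\dagger=p_m\chi_{\phi_m}$.
\par\noindent
$\bm{(C_4)}$. Convexity: $C(\sum_mp_m\phi_m)\leqslant\sum_mp_mC(\phi_m)$.
\par\noindent
$\bm{(C_5)}$. Additivity: $C(p_1\phi_1\oplus p_2\phi_2)=\sum_jp_jC(\phi_j)$.

Enlarging the output space by a zero block can be done and undone by real channels. Under $\bm{(C_2)}$ it does not change $C$, and we use this without further comment.

A channel must receive its input before it reveals the block of its output. The next construction exploits this. For $\phi\in\mathcal{C}_{AB}$ and $j\in\{1,2\}$, let $\phi^{(j)}$ be the following channel with output space $H_B\oplus\mathbb{C}$. It measures an additional input qubit in the fixed basis, with outcome $x\in\{1,2\}$. It then applies $\phi$ to $A$ if $x=j$, and $e$ otherwise.

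\begin{property}\label{Pr1}
With real circuits that make one call:
\par $(a)$. $\phi$ and $\phi^{(j)}$ can be converted into each other.
\par $(b)$. If $p_1\geqslant p_2$, then $p_1\phi\oplus p_2e$ can be converted into $p_1\phi^{(1)}\oplus p_2\phi^{(2)}$.
\end{property}
\begin{proof}
$(a)$. To obtain $\phi^{(j)}$, measure $x$, call $\phi$, and erase the output if $x\neq j$. To obtain $\phi$, fix $x=j$.

$(b)$. Measure $x$, call $p_1\phi\oplus p_2e$, and measure the block of the output. If it is the first block, accept with probability $p_x/p_1$. On acceptance, place the output in block $x$. In all other cases, prepare the erasure state of block $3-x$. Given $x$, this yields $\phi$ in block $x$ with weight $p_x$, and the erasure in block $3-x$ with weight $p_{3-x}$. This is the required channel.
\end{proof}

\begin{theorem}\label{Th1}
No finite-valued function satisfies $\bm{(C_1)}$--$\bm{(C_4)}$, and none satisfies $\bm{(C_1)}+\bm{(C_2)}+\bm{(C_5)}$. This remains true if only real circuits are free.
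\end{theorem}
\begin{proof}
Take a non-real $\phi$, and put $\Omega=\frac12\phi^{(1)}\oplus\frac12\phi^{(2)}$ and $\Omega'=\frac12\phi\oplus\frac12e$. Property \ref{Pr1} and $\bm{(C_2)}$ give $C(\phi^{(j)})=C(\phi)$ and $C(\Omega)\leqslant C(\Omega')$.

We have $C(\Omega)\geqslant C(\phi)$. This follows from $\bm{(C_5)}$, and it also follows from $\bm{(C_3)}$ applied to the two projections onto the output blocks. We have $C(\Omega')\leqslant\frac12C(\phi)$ by either $\bm{(C_5)}$ or $\bm{(C_4)}$, since $C(e)=0$. Hence $C(\phi)\leqslant\frac12C(\phi)$, which contradicts $0<C(\phi)<\infty$.
\end{proof}

The trace-norm and R\'enyi quantifiers of \cite{Chen2024} are finite, faithful and additive, so they violate $\bm{(C_2)}$. Their monotonicity proofs apply when the superchannel acts on Choi states as a real channel, and fixing an input does not act in this way. That restriction on Choi-state quantifiers is discussed in \cite{Wu2026,Luo2026}. Theorem \ref{Th1} shows that choosing a different function cannot remove the difficulty.

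\section{Alternative framework with two-sided additivity}

We keep $\bm{(C_1)}$, $\bm{(C_2)}$ and $\bm{(C_4)}$, and change the other two conditions.
\par\noindent
$\bm{(C_3')}$. Heralded monotonicity: $C(\phi)\geqslant p_1C(\phi_1)$ whenever a real superchannel maps $\phi$ to $p_1\phi_1\oplus p_2\phi_2$.
\par\noindent
$\bm{(C_5')}$. Two-sided additivity:
\[
\max_jp_jC(\phi_j)\leqslant C(p_1\phi_1\oplus p_2\phi_2)\leqslant\sum_jp_jC(\phi_j).
\]

\begin{theorem}\label{Th2}
Suppose $\bm{(C_1)}$ and $\bm{(C_2)}$ hold. Then $\bm{(C_3')}+\bm{(C_4)}$ holds if and only if $\bm{(C_5')}$ holds. In that case, for every $\phi$ and every $p_1,p_2$, each bound in $\bm{(C_5')}$ is attained by some $\phi_1,\phi_2$ that are interconvertible with $\phi$.
\end{theorem}
\begin{proof}
\quad
\step{STEP 1, obtain $\bm{(C_5')}$.}
Apply $\bm{(C_3')}$ to the identity superchannel and to the exchange of the two blocks. This gives the lower bound. The direct sum is a mixture of $\phi_1\oplus0$ and $0\oplus\phi_2$, so $\bm{(C_4)}$ gives the upper bound.

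\step{STEP 2, obtain $\bm{(C_3')}$ and $\bm{(C_4)}$.}
The lower bound and $\bm{(C_2)}$ give $\bm{(C_3')}$. If $B_1=B_2$, a real channel merges the blocks and turns $p_1\phi_1\oplus p_2\phi_2$ into $p_1\phi_1+p_2\phi_2$. The upper bound and $\bm{(C_2)}$ then give $\bm{(C_4)}$ for two channels, and induction gives the general case.

\step{STEP 3, attain the bounds.}
The channel $p_1\phi\oplus p_2\phi$ is interconvertible with $\phi$, so it attains the upper bound. For the lower bound, assume $p_1\geqslant p_2$. By Property \ref{Pr1},
\[
C(p_1\phi^{(1)}\oplus p_2\phi^{(2)})\leqslant C(p_1\phi\oplus p_2e)\leqslant p_1C(\phi),
\]
and the right side equals $\max_jp_jC(\phi^{(j)})$.
\end{proof}

From now on, an \emph{imaginarity measure} is a finite-valued function satisfying $\bm{(C_1)}+\bm{(C_2)}+\bm{(C_5')}$.

\section{Imaginarity measure based on the fidelity}

Let $f(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1$ be the root fidelity. The Bures angle $\Ang=\arccos f$ is a metric and does not increase under channels \cite{Nielsen2000}. For a unit vector $\xi$ of $A$ and a reference system, write $\phi(\xi)$ for $(\mathrm{id}\otimes\phi)(|\xi\rangle\langle\xi|)$. Then $\Ang(\phi,\psi)=\max_\xi\Ang(\phi(\xi),\psi(\xi))$ is a metric on channels. We define
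\[
\theta(\phi)=\Ang(\phi,\phi^*)\in[0,\tfrac\pi2],\qquad C_F(\phi)=1-\cos\theta(\phi).
\]
Thus $C_F$ is the R\'enyi quantifier of \cite{Chen2024} at $\alpha=\frac12$, with the Choi input replaced by the optimal input. The same replacement for the trace norm is due to Tian and Sun; see \cite{Luo2026}.

\subsection{Gram matrices}

The \emph{Gram matrix} of an isometry $V$ is the symmetric matrix $G_V=V^TV$. For a Stinespring isometry $W:H_A\to H_B\otimes H_E$ of $\phi$, let
\[
\Gr(\phi)=\{W^T(I_B\otimes Y)W:\ \|Y\|\leqslant1\}.
\]
This is a compact convex set of contractions. It is closed under transposition and under multiplication by scalars of modulus at most one. It does not depend on $W$. Indeed, every $W$ is $(I\otimes L)W_0$ with $W_0$ minimal and $L$ an isometry, and $Y\mapsto L^TYL$ maps the unit ball onto the unit ball.

Write $h(G)=(G+G^\dagger)/2$. The formula below is that of Yuan and Fung \cite{Yuan2017} for the pair $(\phi,\phi^*)$. It makes $\cos\theta(\phi)$ the value of a semidefinite program.

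\begin{property}\label{Pr2}
We have $\cos\theta(\phi)=\max_{G\in\Gr(\phi)}\lambda_{\min}(h(G))$. The maximum is attained at a symmetric $G$, and the maximum defining $\theta(\phi)$ is attained at a real $\xi$.
\end{property}
\begin{proof}
Let $\rho$ be the marginal of $\xi$ on $A$. Uhlmann's theorem, applied to $W\xi$ and $W^*\xi$, gives
\begin{equation}\label{eq:g}
f(\phi(\xi),\phi^*(\xi))=\max_{G\in\Gr(\phi)}\mathrm{Re}\Tr(\rho G)\triangleq g(\rho).
\end{equation}
The minimax theorem gives the formula. The functions $\lambda_{\min}\circ h$ and $-g$ are concave and invariant under transposition. So an optimal $G$ or $\rho$ may be averaged with its transpose. The averaged $\rho$ is real and has a real purification.
\end{proof}

The next property extends to isometries the role played by $|\langle\psi^*|\psi\rangle|$ for pure states \cite{Hickey2018,Wu2021}.

\begin{property}\label{Pr3}
Let $V$ be an isometry on $H_A$ and $\phi\in\mathcal{C}_{AB}$. There is a real channel $\Lambda$ with $\phi=\Lambda(V\cdot V^\dagger)$ if and only if $G_V\in\Gr(\phi)$.
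\end{property}
\begin{proof}
If $\Lambda$ exists, it has a real Stinespring isometry $O$. Then $OV$ is a Stinespring isometry of $\phi$, so $G_V=G_{OV}\in\Gr(\phi)$.

Conversely, let $G_V=W^T(I\otimes Y)W$. Since $G_V$ is symmetric, we may replace $Y$ by $(Y+Y^T)/2$. The Takagi factorization \cite{Horn2013} gives $Y=T^T\diag(y_k)T$ with $T$ unitary and $0\leqslant y_k\leqslant1$. Put
\begin{align*}
\eta_k&=\sqrt{\tfrac{1+y_k}2}\,|0\rangle+i\sqrt{\tfrac{1-y_k}2}\,|1\rangle,\\
L&=\sum_k(|k\rangle\otimes\eta_k)\langle k|T .
\end{align*}
Then $L^\dagger L=I$ and $L^TL=Y$. Hence $W'=(I\otimes L)W$ is a Stinespring isometry of $\phi$ with $G_{W'}=G_V$.

Write $V=V_1+iV_2$ and $W'=W_1+iW_2$ with real $V_a,W_a$. The products $V_a^TV_b$ are determined by $V^\dagger V=I$ and $V^TV$, so $V_a^TV_b=W_a^TW_b$ for all $a,b$. Therefore a real partial isometry $O$, whose initial space is spanned by the columns of $V_1$ and $V_2$, satisfies $OV_a=W_a$. Complete $O$ to a real channel with the Kraus operators $|0\rangle\langle u|$, where $u$ runs over a real orthonormal basis of $\ker O$. This channel turns $V$ into $W'$. Tracing out the environment gives $\phi$.
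\end{proof}

For real $x$, let $D_x=\diag(e^{ix/2},e^{-ix/2})$.

\begin{property}\label{Pr4}
Let $U$ be a gate, and let $e^{i\gamma_k}$ be the eigenvalues of $U^TU$. Let $\ell$ be the length of the shortest arc of the unit circle containing them.
\par $(a)$. $U=O_1\diag(e^{i\gamma_k/2})O_2$ with $O_1,O_2$ real orthogonal, and $\theta(U)=\min\{\ell/2,\pi/2\}$.
\par $(b)$. If $0<\theta(U)<\pi/2$, a real circuit with one use of $U$ gives $D_{\theta(U)}$.
\par $(c)$. If $\theta(U)=\pi/2$, a real circuit with one use of $U$ gives any channel.
\end{property}
\begin{proof}
$(a)$. The real and imaginary parts of the symmetric unitary $U^TU$ are commuting real symmetric matrices. So $U^TU=O_2^T\diag(e^{i\gamma_k})O_2$. The unitary $O_1=UO_2^T\diag(e^{-i\gamma_k/2})$ satisfies $O_1^TO_1=I$, and is therefore real. Since $\Gr(U)=\{yU^TU:|y|\leqslant1\}$, Property \ref{Pr2} gives $\cos\theta(U)=\max\{0,\cos(\ell/2)\}$.

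$(b)$. Remove $O_1$ and $O_2$, and restrict to the two basis vectors at the ends of the arc. This gives $D_{\theta(U)}$ up to a global phase.

$(c)$. Here $0$ lies in the convex hull of the $e^{i\gamma_k}$. So some real unit vector $v$ has $v^TU^TUv=0$. The isometry $\xi\mapsto Uv\otimes\xi$ has Gram matrix $0$, and Property \ref{Pr3} applies to every $\phi$.
\end{proof}

Part $(c)$ is a case of Corollary 1 of \cite{Luo2026}. The arc formula is familiar from gate discrimination \cite{Acin2001}.

\subsection{Real dilation and monotonicity}

We use the following theorem of Choi and Li \cite{Choi2001}. If $X$ is a contraction on $H$ with $X+X^\dagger\leqslant\mu I$ for a real $\mu$, then $X$ is the upper left block of a unitary $\hat X$ on $H\oplus H$ with $\hat X+\hat X^\dagger\leqslant\mu I$.

Yuan and Fung \cite{Yuan2017} showed that the angle between two channels is attained by unitary extensions. We need the extension to be a single gate surrounded by real operations.

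\begin{theorem}\label{Th3}
For every channel $\phi$ there are a real isometry $P$, a real channel $\Lambda$, and a gate $\Delta=\diag(e^{i\gamma_k/2})$ with $|\gamma_k|\leqslant\theta(\phi)$, such that
\[
\phi=\Lambda(\Delta P\cdot P^T\Delta^\dagger).
\]
For real $t$, let $\phi_t$ be the channel obtained by replacing each $\gamma_k$ with $t\gamma_k$. Then $\phi_{-t}=\phi_t^*$, and for $s,t\in[-1,1]$,
\begin{equation}\label{eq:path}
\Ang(\phi_s,\phi_t)\leqslant|s-t|\,\theta(\phi)/2 .
\end{equation}
\end{theorem}
\begin{proof}
Put $\theta=\theta(\phi)$. By Property \ref{Pr2} there is a symmetric $G\in\Gr(\phi)$ with $h(G)\geqslant(\cos\theta)I$. Apply the Choi--Li theorem to $-G$ with $\mu=-2\cos\theta$. It shows that $G$ is a block of a unitary whose eigenvalues $e^{i\gamma_k}$ satisfy $|\gamma_k|\leqslant\theta$. Compressing its spectral projections gives
\begin{equation}\label{eq:povm}
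G=\sum_ke^{i\gamma_k}Q_k,\qquad Q_k\geqslant0,\quad\sum_kQ_k=I .
\end{equation}
Since $G=G^T$, we may replace $Q_k$ by $(Q_k+Q_k^T)/2$, which is real.

Let $P=\sum_k|k\rangle\otimes\sqrt{Q_k}$ and $\Delta=\sum_ke^{i\gamma_k/2}|k\rangle\langle k|\otimes I$. Then $G_{\Delta P}=G$, and Property \ref{Pr3} provides $\Lambda$.

The identity $\phi_{-t}=\phi_t^*$ holds because $P$ and $\Lambda$ are real. Before $\Lambda$ acts, the outputs for $s$ and $t$ are pure. Their overlap is a convex combination of the numbers $e^{i(t-s)\gamma_k/2}$, so its real part is at least $\cos(|s-t|\theta/2)$. This gives (\ref{eq:path}).
\end{proof}

For circuits, the next inequality follows from \cite{Yuan2017}. A general real supermap has no circuit form, and it need not map $\phi_j^*$ to the conjugate output. We instead use Bernstein's inequality \cite{Boas1954}: an entire function $z$ of exponential type at most $\tau$, with $|z|\leqslant1$ on the real line, satisfies $|z'|\leqslant\tau$ there. The approach is in the spirit of the polynomial method for supermaps \cite{Abbott2024}.

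\begin{theorem}\label{Th4}
For every real $n$-slot supermap $\Theta$ and all channels $\phi_1,\dots,\phi_n$,
\[
\theta(\Theta(\phi_1,\dots,\phi_n))\leqslant\sum_j\theta(\phi_j).
\]
\end{theorem}
\begin{proof}
Let $\phi_{j,t}$ be the family given by Theorem \ref{Th3} for $\phi_j$. Put $\Omega_t=\Theta(\phi_{1,t},\dots,\phi_{n,t})$ and $\tau=\frac12\sum_j\theta(\phi_j)$.

The channel $\phi_{j,t}$ has Kraus operators whose entries are finite linear combinations of functions $e^{i\omega t}$ with $|\omega|\leqslant\theta(\phi_j)/2$. By (\ref{eq:super}), vectorized Kraus operators of $\Omega_t$ are obtained by applying the $M_m$ to tensor products of the vectorized Kraus operators of the $\phi_{j,t}$. Stacking them gives a Stinespring operator $W(t)$ whose entries are finite linear combinations of $e^{i\omega t}$ with $|\omega|\leqslant\tau$. It is an isometry for every real $t$, because $\Omega_t$ is a channel.

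Fix a unit input $\xi$, including a reference. For every unit vector $\eta$, Bernstein's inequality applies to $z(t)=\langle\eta|W(t)\xi\rangle$. Hence the curve $W(t)\xi$ lies on the unit sphere and has speed at most $\tau$. It follows that
\[
\Ang(\Omega_0(\xi),\Omega_1(\xi))\leqslant\arccos\mathrm{Re}\langle W(0)\xi|W(1)\xi\rangle\leqslant\tau .
\]
Thus $\Ang(\Omega_0,\Omega_1)\leqslant\tau$. All $\phi_{j,0}$ are real, so $\Omega_0$ is real, and conjugation gives $\Ang(\Omega_0,\Omega_1^*)\leqslant\tau$. The triangle inequality yields $\theta(\Omega_1)\leqslant2\tau$.
\end{proof}

\begin{theorem}\label{Th5}
$C_F$ is an imaginarity measure, and
\begin{equation}\label{eq:erase}
C_F(p\phi\oplus(1-p)e)=pC_F(\phi).
\end{equation}
\end{theorem}
\begin{proof}
$\bm{(C_1)}$ holds because $\Ang$ is a metric. $\bm{(C_2)}$ is Theorem \ref{Th4} with $n=1$. The root fidelity is additive on direct sums, so
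\[
C_F(p_1\phi_1\oplus p_2\phi_2)=\max_\xi\sum_jp_j\big[1-f(\phi_j(\xi),\phi_j^*(\xi))\big].
\]
The terms are nonnegative, which gives $\bm{(C_5')}$ and (\ref{eq:erase}).
\end{proof}

\section{Conversion from unitary gates}

In this section, we treat deterministic conversion, conversion with postselection, and parallel conversion, in that order.

\subsection{Conversion based on two layers of calls}

By Theorem \ref{Th3}, it suffices to build a diagonal gate with many prescribed phases. A single layer of calls offers only finitely many phases. We show that a second layer fills the whole interval between them. The construction is reminiscent of phase matching in exact amplitude amplification \cite{Hoyer2000}, but here all the controls must be real.

\begin{property}\label{Pr5}
Let $0<\theta<\pi/2$, $n\geqslant2$ and $|\gamma_k|\leqslant n\theta$ for all $k$. Then $\diag(e^{i\gamma_k/2})$ is implemented exactly by a real circuit with $n$ uses of $D_\theta$, arranged in two layers.
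\end{property}
\begin{proof}
Write $D=D_\theta$.

\step{STEP 1, obtain one phase from two calls.}
Let $|\gamma|\leqslant2\theta$. Choose $x\in[-1,1]$ with $x\tan\theta=\tan(\gamma/2)$, and put
\[
v=\sqrt{\tfrac{1+x}2}\,|0\rangle+\sqrt{\tfrac{1-x}2}\,|1\rangle,\qquad w=e^{-i\gamma/4}Dv .
\]
The number $(Dv)^TDv=\cos\theta+ix\sin\theta$ has argument $\gamma/2$, so $w^Tw$ is real. Therefore the real and imaginary parts of $w$ are orthogonal. Let $R$ be a real orthogonal matrix that fixes the real part and reverses the imaginary part. Then $Rw=w^*=e^{i\gamma/4}D^{-1}v$, that is,
\begin{equation}\label{eq:two}
DRDv=e^{i\gamma/2}v .
\end{equation}

\step{STEP 2, obtain all phases coherently.}
The intervals $[(m-2)\theta,(m+2)\theta]$, for $m=2-n,4-n,\dots,n-2$, cover $[-n\theta,n\theta]$. So we can write $\gamma_k=\gamma_k'+m_k\theta$ with $|\gamma_k'|\leqslant2\theta$ and $m_k$ in this list. Let $v_k,R_k$ be given by STEP 1 for $\gamma_k'$. Let $s_k$ be a basis vector of $n-2$ qubits with $D^{\otimes(n-2)}s_k=e^{im_k\theta/2}s_k$.

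The circuit first applies the real isometry $S|k\rangle=|k\rangle\otimes v_k\otimes s_k$. It then calls $D$ on each of the $n-1$ ancilla qubits. Next it applies $\sum_k|k\rangle\langle k|\otimes R_k\otimes I$, and it calls $D$ once more on the first ancilla. By (\ref{eq:two}), $|k\rangle$ is mapped to $e^{i\gamma_k/2}S|k\rangle$. Finally, a real channel undoes $S$. No call of $D$ is controlled.
\end{proof}

We can now give the main result.

\begin{theorem}\label{Th6}
Let $U$ be a non-real gate, $\phi$ any channel, and $n\geqslant2$. The following are equivalent.
\par $(a)$. A real circuit with $n$ uses of $U$, in two layers, implements $\phi$ exactly.
\par $(b)$. $\Theta(U,\dots,U)=\phi$ for some real $n$-slot supermap $\Theta$.
\par $(c)$. $\theta(\phi)\leqslant n\theta(U)$.
\par\noindent
In particular, if $\theta(\phi)>\theta(U)$, the least number of uses of $U$ that produces $\phi$ is
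\begin{equation}\label{eq:cost}
N(\phi|U)=\left\lceil\frac{\theta(\phi)}{\theta(U)}\right\rceil ,
\end{equation}
and otherwise it is at most two.
\end{theorem}
\begin{proof}
Clearly $(a)$ implies $(b)$, and $(b)$ implies $(c)$ by Theorem \ref{Th4}. Assume $(c)$. If $\theta(U)=\pi/2$, use Property \ref{Pr4}$(c)$. Otherwise each use of $U$ gives $D_{\theta(U)}$ by Property \ref{Pr4}$(b)$. The gate $\Delta$ of Theorem \ref{Th3} has $|\gamma_k|\leqslant\theta(\phi)\leqslant n\theta(U)$, so Property \ref{Pr5} implements it. Adding $P$ and $\Lambda$ gives $\phi$.

For (\ref{eq:cost}), note that Theorem \ref{Th4} also excludes a single use when $\theta(\phi)>\theta(U)$.
\end{proof}

Let us compare this with distillation followed by dilution. By \cite{Luo2026}, $\mathcal{F}_t$ produces $\phi$ exactly when $(1+t)J_\phi\geqslant(1-t)J_\phi^*$. For a non-real gate $V$ this forces $t=1$, and $\theta(\mathcal{F}_1)=\pi/2$. That route therefore takes at least $\pi/(2\theta(U))$ uses of $U$. The optimum is at most $\max\{2,\lceil\theta(V)/\theta(U)\rceil\}$, which can be smaller by an arbitrarily large factor.

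As a noisy example, let $\phi$ be the qubit channel that fixes the diagonal and multiplies $|0\rangle\langle1|$ by $\lambda$, where $|\lambda|\leqslant1$. The convex function $g$ in (\ref{eq:g}) is invariant under conjugation by Pauli matrices, so $\rho=I/2$ is optimal. The two outputs are then qubit states with diagonal entries $1/2$ and off-diagonal entries $\lambda/2$ and $\lambda^*/2$. Their squared fidelity is $1-(\mathrm{Im}\,\lambda)^2$, so $\theta(\phi)=\arcsin|\mathrm{Im}\,\lambda|$. For $\lambda=i/2$ and $U=\diag(1,e^{i\pi/16})$, we get $N(\phi|U)=\lceil8/3\rceil=3$.

\subsection{Conversion based on postselection}

A \emph{heralded protocol} is a real supermap whose output on $(U,\dots,U)$ is a direct sum $\mathcal{E}_1\oplus\mathcal{E}_2$ of completely positive maps. The first block signals success. The protocol has probability $p$ and fidelity $F$ for the target $\phi$ if, for every $\xi$,
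\[
q=\Tr\mathcal{E}_1(\xi)\geqslant p,\qquad f(\mathcal{E}_1(\xi)/q,\phi(\xi))\geqslant F .
\]
The success probability $q$ may depend on $\xi$. The following result is the channel counterpart of the pure-state trade-off of Kondra, Datta and Streltsov \cite{Kondra2023}. Its converse part uses their triangle-inequality idea.

\begin{theorem}\label{Th7}
Let $U$ be a non-real gate, $\phi$ a non-real channel, $n\geqslant2$ and $0<p\leqslant1$. Put $\beta=\min\{n\theta(U),\pi/2\}$ and
\[
\delta=\arcsin\min\left\{\sin\frac{\theta(\phi)}2,\ \frac{\sin(\beta/2)}{\sqrt p}\right\}.
\]
The largest fidelity of a heralded protocol with $n$ uses of $U$ and probability $p$ is $\cos(\theta(\phi)/2-\delta)$, and a real circuit attains it. In particular, the largest probability of exact conversion is
\[
\min\left\{1,\ \frac{1-\cos\beta}{C_F(\phi)}\right\}.
\]
\end{theorem}
\begin{proof}
Put $\theta=\theta(\phi)$.

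\step{STEP 1, obtain the upper bound.}
We may assume $\delta<\theta/2$, so that $\sin\delta=\sin(\beta/2)/\sqrt p$. By Property \ref{Pr2}, there is a real $\xi$ for which $\nu=\phi(\xi)$ satisfies $\Ang(\nu,\nu^*)=\theta$. On this input the protocol returns a state $\omega=q\sigma\oplus(1-q)\sigma'$ with $q\geqslant p$. Since $\xi$ is real, the conjugate of the output channel returns $\omega^*$. Theorem \ref{Th4} gives
\[
\cos\beta\leqslant f(\omega,\omega^*)\leqslant1-p\,[1-f(\sigma,\sigma^*)].
\]
Using $1-\cos x=2\sin^2(x/2)$, we get $\Ang(\sigma,\sigma^*)\leqslant2\delta$. Hence
\[
\theta\leqslant2\Ang(\nu,\sigma)+\Ang(\sigma,\sigma^*)\leqslant2\Ang(\nu,\sigma)+2\delta ,
\]
and so $f(\nu,\sigma)\leqslant\cos(\theta/2-\delta)$.

\step{STEP 2, attain the bound.}
Take $\phi_t$ from Theorem \ref{Th3} with $t=2\delta/\theta\in[0,1]$. By (\ref{eq:path}), $\Ang(\phi_t,\phi)\leqslant\theta/2-\delta$ and $\theta(\phi_t)=\Ang(\phi_t,\phi_{-t})\leqslant2\delta$. By (\ref{eq:erase}),
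\[
C_F(p\phi_t\oplus(1-p)e)\leqslant2p\sin^2\delta\leqslant1-\cos\beta .
\]
So Theorem \ref{Th6} implements $p\phi_t\oplus(1-p)e$ with a real circuit.

Finally, the fidelity is one exactly when $\delta=\theta/2$, that is, when $pC_F(\phi)\leqslant1-\cos\beta$.
\end{proof}

\subsection{Conversion based on one layer of calls}

A real circuit is \emph{parallel} if all its calls lie in one layer. We show that the second layer in Theorem \ref{Th6} cannot be dropped, and that it saves at most one use.

\begin{theorem}\label{Th8}
Let $U$ be a non-real gate and $n\geqslant1$.
\par $(a)$. Let $g_k$ be the eigenvalues of $(U^TU)^{\otimes n}$. A parallel real circuit with $n$ uses of $U$ can implement $\phi$ if and only if $\sum_kg_kQ_k\in\Gr(\phi)$ for some real matrices $Q_k\geqslant0$ with $\sum_kQ_k=I$.
\par $(b)$. If $\theta(\phi)\leqslant n\theta(U)$, then $n+1$ parallel uses suffice.
\par $(c)$. If $0<n\theta<\pi/2$, there is a qutrit gate $V$ with $\theta(V)=n\theta$ that no parallel real circuit implements with $n$ uses of $D_\theta$.
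\end{theorem}
\begin{proof}
$(a)$. By keeping its environment, we may take the preprocessing to be a real isometry $P$. Let $v_k$ be real orthonormal eigenvectors of $(U^TU)^{\otimes n}$. The Gram matrix of $(U^{\otimes n}\otimes I)P$ is $\sum_kg_kQ_k$, where $Q_k=P^T(v_kv_k^T\otimes I)P$. Every family $Q_k$ as in the statement arises from $P=\sum_kv_k\otimes\sqrt{Q_k}$. Now apply Property \ref{Pr3}.

$(b)$. By Property \ref{Pr4}, we may assume $U=D_\theta$ with $0<\theta<\pi/2$. For $m=n+1$ uses, the eigenvalues are $e^{i(m-2j)\theta}$, $0\leqslant j\leqslant m$. Consecutive ones are separated by the angle $2\theta<\pi$, so an arc shorter than $\pi$ that contains them all has length at least $2m\theta$. If $m\theta\geqslant\pi/2$, then $\theta(D_\theta^{\otimes m})=\pi/2$, and Property \ref{Pr4}$(c)$ applies.

Otherwise, the convex hull of the eigenvalues is the polygon
\[
\mathrm{Re}\,z\geqslant\cos m\theta,\qquad\mathrm{Re}(e^{-i\omega}z)\leqslant\cos\theta ,
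\]
where $\omega$ runs over the angles midway between consecutive vertices. This polygon contains $e^{i\gamma}\cos\theta$ whenever $|\gamma|\leqslant n\theta$, because $\cos\theta\cos n\theta\geqslant\cos(n+1)\theta$. Take $G$ from (\ref{eq:povm}) with real $Q_k$, and write each $e^{i\gamma_k}\cos\theta$ as a convex combination of the vertices. This puts $(\cos\theta)G\in\Gr(\phi)$ in the form required by $(a)$.

$(c)$. Let $V=\diag(e^{in\theta/2},e^{i(n-1)\theta/2},e^{-in\theta/2})$. Suppose that $n$ parallel uses suffice. By $(a)$, for some $|y|\leqslant1$ the diagonal entries of $yV^TV$ lie in the polygon with vertices $e^{i(n-2j)\theta}$. Adding the two inequalities $\mathrm{Re}(ye^{\pm in\theta})\geqslant\cos n\theta$ gives $\mathrm{Re}\,y\geqslant1$, so $y=1$. Then $e^{i(n-1)\theta}$ lies in the polygon. It has modulus one and is not a vertex, which is impossible.
\end{proof}

The last property shows that the hypothesis $n\geqslant2$ in Theorem \ref{Th6} is needed even for the largest class of free superchannels, and even for targets of arbitrarily small angle.

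\begin{property}\label{Pr6}
Let $0<\theta<\pi/2$. If a real superchannel maps $D_\theta$ to a gate $V$, then $V^TV$ has at most two distinct eigenvalues.
\end{property}
\begin{proof}
By Property \ref{Pr4}$(a)$, we may assume that $V=\diag(e^{i\gamma_k/2})$. We may also assume that the $e^{i\gamma_k}$ are not all equal. Put $v=\sum_ke^{i\gamma_k/2}|kk\rangle$, so that $v$ and $v^*$ are linearly independent.

By linearity, the Choi matrix of $\Theta(D_x)$ has the form
\[
J(x)=S_0+S_1\cos x+S_2\sin x .
\]
The channels $D_0$ and $D_\pi$ are real, so $S_0$ and $S_1$ are real. Hence
\[
Z=J(\theta)-(\tan\theta)J'(\theta)=S_0+S_1/\cos\theta
\]
is real. Its partial trace over the output is $I$, because that of $J(x)$ is $I$ for all $x$.

We have $J(x)\geqslant0$ and $J(\theta)=vv^\dagger$. For $u\perp v$, the function $u^\dagger J(x)u$ has a zero minimum at $\theta$, so $u^\dagger Zu=0$. Therefore $Z=vw^\dagger+wv^\dagger$ for some $w$. Since $Z$ is real and nonzero, $w$ is not a multiple of $v$. The range of $Z$ is then $\mathrm{span}\{v,w\}$, and it is closed under conjugation. It follows that $w=av+bv^*$ with $b\neq0$. Taking the partial trace gives
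\[
2\,\mathrm{Re}\,a+2\,\mathrm{Re}(b^*e^{i\gamma_k})=1\quad\text{for all }k .
\]
So the $e^{i\gamma_k}$ lie on one line, which meets the unit circle in at most two points.
\end{proof}

\section{Conclusion}

We have shown that additivity cannot hold for a finite, faithful imaginarity monotone of channels, and we have replaced it by a two-sided condition whose bounds are attained. The measure $C_F$ satisfies the resulting framework for all real superchannels. Its angle $\theta$ decides exactly which channels can be made from two or more uses of a gate, and it fixes the optimal fidelity at each success probability. Two layers of a real circuit are as powerful for this task as any real supermap, and one layer needs at most one more use. For noisy sources we have only the necessary condition of Theorem \ref{Th4}, and the exact number of uses remains open.

\end{document}
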